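\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cont}{\mathfrak c}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Aut}{Aut}

\title[The singular masa problem]{A negative solution to the singular masa problem for type $\mathrm{II}_1$ factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 1983, Popa proved that every separable type $\mathrm{II}_1$ factor contains a singular maximal abelian subalgebra (masa). We show that separability cannot be dropped. Every separable type $\mathrm{II}_1$ factor embeds in a type $\mathrm{II}_1$ factor $M$ with $\dens L^2(M)\leq2^{\aleph_0}$ in which every masa is separable and no masa is singular. Under the continuum hypothesis, $M$ can be chosen so that all its masas are unitarily conjugate. The proof involves closed blocks resembling those used by He, Tang, Xu and Zhang for Kadison's unitary basis problem. We also construct an injective type $\mathrm{II}_1$ factor that is not generated by a directed family of finite-dimensional subalgebras.
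\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Throughout, $M$ denotes a von Neumann algebra with a faithful normal tracial state $\tau$, and $\|x\|_2=\tau(x^*x)^{1/2}$. Subalgebras are unital von Neumann subalgebras, and embeddings preserve the traces. For a subalgebra $N$, the trace-preserving conditional expectation is $E_N$, and $M\ominus N$ is its kernel. The subalgebra generated by a set $X$ is $W^*(X)$. We write $\dens L^2(M)$ for the density character of $L^2(M)$, and call $M$ \emph{separable} when it is countable. We put $\cont=2^{\aleph_0}$.

A \emph{masa} of $M$ is a subalgebra $A$ with $A'\cap M=A$. Its normalizer is
\[
\cN_M(A)=\{u\in M\text{ unitary}:uAu^*=A\}.
\]
The masa is \emph{singular} if $\cN_M(A)\subset A$, and \emph{semiregular} if $\cN_M(A)''$ is a factor.

Dixmier \cite{Dix54} introduced these classes in 1954 and found examples in the hyperfinite factor. His classification leads to the following existence problem.

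\begin{prob}\label{prob}
Does every type $\mathrm{II}_1$ factor contain a singular masa?
\end{prob}

The separable case is well understood. Puk\'anszky \cite{Puk60} found infinitely many nonconjugate singular masas in the hyperfinite factor. Popa proved that every separable type $\mathrm{II}_1$ factor contains a semiregular masa \cite{Pop81} and a singular masa \cite{Pop83a}, and later that it contains uncountably many nonconjugate masas of each kind \cite{Pop19}. Houdayer and Popa \cite{HP19} obtained singular masas in type $\mathrm{III}_1$ factors with separable predual and trivial bicentralizer. These constructions run through a countable dense set, and so depend on separability.

Nonseparable factors can behave differently. Popa \cite{Pop83b} showed that the factor of an uncountable free group has no Cartan subalgebra, although its generator masas are still singular. Gao, Kunnawalkam Elayavalli, Patchell and Tan \cite{GKPT24} constructed nonseparable factors in which embeddings of a separable algebra with the Haagerup property are unique up to unitary conjugacy. Their theorem concerns separable subalgebras rather than maximal abelian ones. We know of no earlier answer to Problem~\ref{prob} in the nonseparable case.

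It is easy to give one singular masa a new normalizer by passing to an amalgamated free product. The difficulty lies in repeating this. Each extension creates new masas, and a masa of the final algebra might grow along the whole construction without ever being available for treatment. We exclude this by a closure argument resembling that of He, Tang, Xu and Zhang \cite[Section~4]{HTXZ26}. They close a small family under conditional expectations and countable supports until it forms a block of the same kind as the whole structure. In our setting, a similar operation traps every masa in a separable block.

\begin{thm}\label{thm:main}
Let $M_0$ be a separable type $\mathrm{II}_1$ factor.
\begin{enumerate}
\item[(i)] There is a type $\mathrm{II}_1$ factor $M\supset M_0$ with $\dens L^2(M)\leq\cont$ such that every masa of $M_0$ is a masa of $M$, every masa of $M$ is separable, and no masa of $M$ is singular.
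\item[(ii)] If the continuum hypothesis holds, $M$ can be chosen so that, in addition, every masa of $M$ is semiregular and any two masas of $M$ are unitarily conjugate.
\end{enumerate}
\end{thm}

Part (i) uses no set-theoretic hypothesis. We do not know whether the continuum hypothesis can be removed from part (ii).

\begin{cor}
The answer to Problem~\ref{prob} is negative.
\end{cor}

Countable supports also show the limits of a second separable theorem. By Connes \cite{Con76}, a separable injective type $\mathrm{II}_1$ factor is generated by an increasing sequence of finite-dimensional subalgebras. Nonseparable forms of approximate finiteness go back to Widom \cite{Wid56}, and Elliott \cite{Ell78} proved the local form of Connes' theorem in general. For $C^*$-algebras, Farah and Katsura \cite{FK10} separated local from directed approximation by matrix algebras at density $\aleph_2$. We have not seen the corresponding question for factors answered.

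\begin{thm}\label{thm:directed}
For every cardinal $\kappa\geq\aleph_2$, there is an injective type $\mathrm{II}_1$ factor $M$ with $\dens L^2(M)=\kappa$ that is not generated by any upward directed family of finite-dimensional subalgebras.
\end{thm}

\medskip\noindent\textbf{Outline of the proof and plan of the paper.}
We prove Theorem~\ref{thm:main} in five steps. Section~\ref{sec:directed} contains the short proof of Theorem~\ref{thm:directed}.

\medskip\noindent\textbf{Step 1: Links between masas.}
Section~\ref{sec:links} studies partial isometries that carry a corner of one masa onto a corner of another. An element orthogonal to all of them satisfies a decay estimate along fine partitions.

\medskip\noindent\textbf{Step 2: One extension.}
In Section~\ref{sec:extension} we adjoin a unitary that acts ergodically on a given masa. If its action is independent of the existing normalizer, then every separable masa stays maximal abelian. Independence is automatic when the given masa is singular.

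\medskip\noindent\textbf{Step 3: Blocks and closure.}
Section~\ref{sec:blocks} iterates this extension. Each stage depends on countably many earlier ones, and sets of stages closed under this dependence define blocks. Every masa $B$ of the final algebra meets some separable block in a masa of that block.

\medskip\noindent\textbf{Step 4: Rearrangement.}
Section~\ref{sec:rearrange} shows that, if only singular masas are treated, the construction can be restarted from any block. A masa of a separable block is therefore maximal abelian in the final algebra, so $B$ lies in the block.

\medskip\noindent\textbf{Step 5: Transfinite completion.}
There are only $\cont$ separable masas, and Section~\ref{sec:proof} schedules all of them. Under the continuum hypothesis all intermediate algebras are separable, and we can treat the nonsingular masas as well.

\medskip\noindent\textbf{Sources of the ideas.}
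From \cite{HTXZ26}, which has a similar closure step, we take the term ``block''. Iterated amalgamation goes back to Higman, Neumann and Neumann \cite{HNN49}, and restarting from a closed set of stages resembles a lemma of Hill \cite{Hil81}. Lemma~\ref{lem:diffuse} is a form of Popa's intertwining theorem for masas \cite[Appendix]{Pop06}. The estimates on reduced words follow Ioana, Peterson and Popa \cite{IPP08}. Lemma~\ref{lem:generic} is a variant of results of T\"ornquist \cite{Tor06} and \cite[Appendix]{IPP08}. We include proofs of the versions that we use.

\section{Links and partition estimates}\label{sec:links}

A \emph{partition} in an abelian algebra is a finite family of projections with sum $1$. Let $A$ and $C$ be masas of $M$. A \emph{link from $A$ to $C$} is a partial isometry $v\in M$ such that
\[
v^*v\in A,\qquad vv^*\in C,\qquad vAv^*=Cvv^*.
\]
Adjoints and composable products of links are links. So are sums of links with orthogonal sources and orthogonal ranges. We first recall three standard facts.

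\begin{lem}\label{lem:facts}
Let $A$ be an abelian subalgebra of $M$.
\begin{enumerate}
\item[(i)] If $A$ is a masa and $x\in M$, then $\sum_{p\in\cP}pxp\to E_A(x)$ in $\|\cdot\|_2$ along the net of partitions $\cP$ in $A$.
\item[(ii)] If $A$ is a masa, every link from $A$ to itself lies in $\cN_M(A)''$.
\item[(iii)] If $M$ is generated by an increasing family $(N_i)$ and $A$ is a masa of each $N_i$, then $A$ is a masa of $M$.
\end{enumerate}
\end{lem}

\begin{proof}
The maps in (i) form a decreasing net of orthogonal projections that fix $L^2(A)$. The limit of $\sum pxp$ is bounded and commutes with $A$, so it equals $E_A(x)$.

For (ii), let $v$ be a link. Choose a maximal orthogonal family of nonzero projections $p_j\leq v^*v$ in $A$ with $p_j\perp vp_jv^*$. Then $vp_j=u_jp_j$, where
\[
u_j=vp_j+p_jv^*+1-p_j-vp_jv^*\in\cN_M(A).
\]
Put $p_0=v^*v-\sum_jp_j$. If $p\leq p_0$ is a projection of $A$, then $q=p(1-vpv^*)$ is orthogonal to $vqv^*$, so $q=0$ by maximality. Comparing traces gives $vpv^*=p$. Hence $vp_0$ commutes with $A$ and lies in $A$.

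For (iii), if $z\in A'\cap M$, then $E_{N_i}(z)\in A'\cap N_i=A$, and $E_{N_i}(z)\to z$ in $\|\cdot\|_2$.
\end{proof}

For subalgebras $C,Q\subset M$ with $C$ abelian, and for $x\in M$, define
\[
\rho_{C,Q}(x)=\inf_{\cP}\sum_{p\in\cP}\|E_Q(x^*px)\|_2^2,
\]
where $\cP$ runs over the partitions in $C$.

\begin{lem}\label{lem:orthogonal}
Suppose that $\rho_{C,Q}(x)=0$. If $z\in M$ and $\phi:C\to Q$ is a $*$-homomorphism with $cz=z\phi(c)$ for all $c\in C$, then $\tau(z^*x)=0$.
\end{lem}

\begin{proof}
For every partition $\cP$ in $C$ we have $z=\sum pz\phi(p)$. Hence $\tau(z^*x)=\tau\bigl(z^*\sum px\phi(p)\bigr)$. Since $\sum\tau(\phi(p))\leq1$, the Cauchy--Schwarz inequality gives
\[
\Bigl\|\sum_ppx\phi(p)\Bigr\|_2^2
=\sum_p\tau\bigl(E_Q(x^*px)\phi(p)\bigr)
\leq\Bigl(\sum_p\|E_Q(x^*px)\|_2^2\Bigr)^{1/2}.
\]
Take the infimum over $\cP$.
\end{proof}

In the next lemma, the ambient algebra need not be separable.

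\begin{lem}\label{lem:diffuse}
Let $A$ and $C$ be separable masas of $M$. If $x\in M$ is orthogonal to every link from $A$ to $C$, then $\rho_{C,A}(x)=0$.
\end{lem}

\begin{proof}
Write $A=L^\infty(X,\mu)$ and $C=L^\infty(Y,\nu)$, with $X,Y$ compact metrizable and $\mu,\nu$ given by $\tau$. The left action of $C$ and the right action of $A$ on $L^2(M)$ have a joint spectral measure $\Pi$ on $Y\times X$, with $\Pi(E\times F)y=1_Ey1_F$. A \emph{graph over $X$} is a Borel subset of $Y\times X$ meeting each $Y\times\{t\}$ in at most one point. Graphs over $Y$ are defined symmetrically. We claim that, for $y\in M$,
\begin{equation}\label{eq:graph}
\rho_{C,A}(y)>0\quad\Longrightarrow\quad
\Pi(G)y\neq0\text{ for some graph }G\text{ over }X.
\end{equation}
Disintegrate the measure $\eta=\|\Pi(\cdot)y\|_2^2$ over $(X,\mu)$ into measures $\eta_t$ on $Y$. Then $\eta_t(E)=E_A(y^*1_Ey)(t)$ almost everywhere. Using refining partitions of $Y$ with mesh tending to zero, we obtain
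\[
\rho_{C,A}(y)\leq\int_X\sum_{s\in Y}\eta_t(\{s\})^2\,d\mu(t).
\]
So the Borel set $\{(s,t):\eta_t(\{s\})>0\}$ has positive $\eta$-measure. Its sections over $X$ are countable. By the Lusin--Novikov theorem \cite[Theorem~18.10]{Kec95}, it is a countable union of graphs over $X$. This proves \eqref{eq:graph}.

Suppose now that $\rho_{C,A}(x)>0$. Choose a graph $G=\{(\varphi(t),t)\}$ with $y=\Pi(G)x\neq0$. For bounded Borel $c$ on $Y$, we have $cy=y(c\circ\varphi)$, where $c\circ\varphi$ is extended by zero. Thus $yay^*\in L^1(M)$ commutes with $C$ for every $a\in A$, and so lies in $L^1(C)$. Cutting $y$ on the left by a spectral projection of $yy^*$ only shrinks $G$. We may therefore assume that $y$ is bounded.

For every partition $\cP$ in $A$, traciality gives
\[
\sum_p\|E_C(ypy^*)\|_2^2=\sum_p\|py^*yp\|_2^2
=\Bigl\|\sum_ppy^*yp\Bigr\|_2^2\geq\tau(y^*y)^2.
\]
Hence $\rho_{A,C}(y^*)>0$. The symmetric form of \eqref{eq:graph} yields a graph $G'=\{(s,\psi(s))\}$ over $Y$ with $y'=\Pi(G\cap G')x\neq0$. Now
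\[
cy'=y'(c\circ\varphi),\qquad y'a=(a\circ\psi)y'
\]
for all bounded Borel $a$ and $c$. It follows that $|y'|$ is affiliated with $A$ and $|y'^*|$ with $C$. The partial isometry $v$ in the polar decomposition $y'=v|y'|$ satisfies the same two identities, so it is a link from $A$ to $C$.

The vector $y'$ lies in the closed span of the links $vp$, where $p$ runs over the projections of $A$. But $\langle x,y'\rangle=\|y'\|_2^2>0$, contrary to the hypothesis.
\end{proof}

\begin{cor}\label{cor:limit}
If $M$ is generated by an increasing family $(N_i)$ and $A$ is a separable singular masa of each $N_i$, then $A$ is a singular masa of $M$.
\end{cor}

\begin{proof}
By Lemma~\ref{lem:facts}(iii), $A$ is a masa. Let $x\in N_i\ominus A$. Lemmas~\ref{lem:facts}(ii) and~\ref{lem:diffuse}, applied in $N_i$, give $\rho_{A,A}(x)=0$. By Lemma~\ref{lem:orthogonal}, every $z\in\cN_M(A)$ is orthogonal to $x$. Such elements $x$ are dense in $L^2(M)\ominus L^2(A)$, so $z\in A$.
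\end{proof}

\section{The masa-preserving extension}\label{sec:extension}

\subsection{Independent transformations}

Let $X=[0,1)$ with Lebesgue measure $\mu$. Let $\sigma$ be a measure-preserving Borel bijection of $X$, and let $\Gamma$ be a countable group of such bijections. A \emph{loop at $t$} is a sequence
\[
t=t_0,\ s_1,\ t_1,\ \ldots,\ s_n,\ t_n,\ s_{n+1}=t,\qquad n\geq1,
\]
with signs $\epsilon_i=\pm1$, such that $s_{i+1}\in\Gamma t_i$ and $t_i=\sigma^{\epsilon_i}s_i$. We require that $s_{i+1}\neq t_i$ whenever $1\leq i<n$ and $\epsilon_{i+1}=-\epsilon_i$. We call $\sigma$ \emph{independent of $\Gamma$} if almost no point carries a loop.

For trivial $\Gamma$, the points carrying loops are the periodic points. So every ergodic $\sigma$ is independent of the trivial group.

\begin{lem}\label{lem:generic}
For every countable $\Gamma$, there is an ergodic $\sigma$ independent of $\Gamma$.
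\end{lem}

\begin{proof}
The \emph{base point} $b_i$ of the $i$th step is $s_i$ if $\epsilon_i=1$, and $t_i$ if $\epsilon_i=-1$. Suppose that $b_i=b_j$ with $i<j$. If $\epsilon_i=\epsilon_j$, then $s_i=s_j$, and steps $i,\ldots,j-1$ form a shorter loop. Otherwise $t_i=s_j$, so $j>i+1$, and steps $i+1,\ldots,j-1$ form a shorter loop. Since $\Gamma$ and $\sigma$ generate a countable measure-preserving group, it suffices to exclude loops with distinct base points.

Fix $\gamma_0,\ldots,\gamma_n\in\Gamma$, signs $\epsilon_1,\ldots,\epsilon_n$, and a rational $\delta>0$. Let $Z(\sigma)$ be the set of $t$ fixed by $\gamma_n\sigma^{\epsilon_n}\cdots\gamma_1\sigma^{\epsilon_1}\gamma_0$ whose base points are at mutual distance at least $\delta$. Give $\Aut(X,\mu)$ the topology of convergence in measure. It is a Polish group, and its ergodic elements form a dense $G_\delta$ set \cite{Hal56}. By Baire's theorem, it is enough to show that $\{\sigma:\mu(Z(\sigma))=0\}$ is a dense $G_\delta$ set.

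The base points and the end point, as functions of $t$, depend continuously in measure on $\sigma$. The conditions defining $Z(\sigma)$ are closed. Hence $\mu(Z(\sigma))$ is upper semicontinuous, and its zero set is $G_\delta$.

For density, fix $\sigma$ and divide $X$ into intervals $I_1,\ldots,I_m$ of length $1/m<\delta$. For $r\in[0,1/m)^m$, let $R_r$ rotate each $I_j$ by $r_j$. Then $\sigma R_r\to\sigma$ as $m\to\infty$, uniformly in $r$.

Fix $t$ and distinct indices $j_1,\ldots,j_n$. Consider those $r$ for which $t\in Z(\sigma R_r)$ and $b_i\in I_{j_i}$ for all $i$. The $i$th step involves only the coordinate $r_{j_i}$. So $s_n$ is determined by $t$ and $r_{j_1},\ldots,r_{j_{n-1}}$, while $t_n=\gamma_n^{-1}t$. This leaves at most one value of $r_{j_n}$. Thus $t\in Z(\sigma R_r)$ only for a null set of $r$. By Fubini's theorem, $\mu(Z(\sigma R_r))=0$ for almost every $r$.
\end{proof}

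\subsection{Adjoining a normalizer}

Let $A$ be a separable diffuse masa of $M$, identified with $L^\infty(X,\mu)$. A unitary $\gamma$ normalizing $A$ induces a transformation of $X$, again denoted by $\gamma$, through $\gamma1_E\gamma^*=1_{\gamma(E)}$.

Let $u$ be a unitary normalizing $A$ in a tracial algebra containing $M$. A \emph{reduced word} in $u$ over $M$ is a product
\begin{equation}\label{eq:word}
w=x_0u^{k_1}x_1\cdots u^{k_n}x_n,\qquad n\geq1,\quad k_i\neq0,
\end{equation}
with all $x_i\in M$ and $E_A(x_i)=0$ for $0<i<n$. The span of $M$ and the reduced words is a $*$-algebra.

We say that $u$ is \emph{free from $M$ over $A$} if every reduced word has trace zero. In that case the reduced words span a dense subspace of $L^2(P)\ominus L^2(M)$, where $P=W^*(M,u)$. For each $\sigma\in\Aut(X,\mu)$, the tracial amalgamated free product
\[
P=M*_A(A\rtimes_\sigma\ZZ)
\]
provides such a unitary $u$ inducing $\sigma$; see \cite[Section~3.8]{VDN92}.

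A word is $L^2$-continuous in each letter when the other letters are fixed and bounded. We will use this to replace the letters, one at a time, by elements of sets with dense span.

\begin{defin}\label{def:admissible}
The pair $(A,\sigma)$ is \emph{admissible} in $M$ if $\sigma$ is ergodic and independent of some countable subgroup $\Gamma\subset\cN_M(A)$ with $\cN_M(A)''=W^*(A\cup\Gamma)$.
\end{defin}

If $A$ is singular, every ergodic $\sigma$ gives an admissible pair, with $\Gamma=\{1\}$. If $M$ is separable, every diffuse masa belongs to an admissible pair by Lemma~\ref{lem:generic}.

\begin{prop}\label{prop:step}
Let $(A,\sigma)$ be admissible in $M$, let $u$ induce $\sigma$ and be free from $M$ over $A$, and put $P=W^*(M,u)$. Let $C$ be a separable masa of $M$.
\begin{enumerate}
\item[(i)] $C$ is a masa of $P$.
\item[(ii)] If $M$ contains no nonzero link from $A$ to $C$, then $\cN_P(C)\subset M$.
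\end{enumerate}
\end{prop}

\begin{proof}
Let $w'$ be a reduced word beginning with a power of $u$. We first show that, for $y\in M$,
\begin{equation}\label{eq:decay}
\rho_{C,A}(y)=0\quad\Longrightarrow\quad\rho_{C,M}(yw')=0.
\end{equation}
If $p\in C$ and $h=y^*py-E_A(y^*py)$, then $w'^*hw'$ is reduced. Therefore
\[
\|E_M(w'^*y^*pyw')\|_2=\|E_M(w'^*E_A(y^*py)w')\|_2
\leq\|w'\|^2\,\|E_A(y^*py)\|_2,
\]
which gives \eqref{eq:decay}. This applies in particular to $C=A$.

\medskip\noindent\emph{Step 1: $A$ is a masa of $P$.}
Let $z\in A'\cap P$. It suffices to prove that $\tau(z^*w)=0$ for every reduced word $w$, for then $z\in A'\cap M=A$.

Put $N=\cN_M(A)''$. For $\gamma\in\Gamma$, let $e_\gamma$ be the indicator of the set of points moved by $\gamma$. Then $\gamma(1-e_\gamma)$ commutes with $A$ and so lies in $A$, while $E_A(\gamma e_\gamma)=0$. The elements $\gamma a$ with $a\in A$ span a dense subspace of $N$, and the elements $\gamma e_\gamma a$ span a dense subspace of $N\ominus A$. We may thus assume that each letter $x_i$ in \eqref{eq:word} either lies in $M\ominus N$ or has the form $\gamma_ia_i$, with $a_i=e_{\gamma_i}a_i$ when $0<i<n$.

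Suppose first that all letters have the second form. Then $w=Ua$, where $U=\gamma_0u^{k_1}\gamma_1\cdots u^{k_n}\gamma_n$ and $a\in A$. The function $a$ is supported on the set $F$ of points along whose path each interior $\gamma_i$ moves the point to which it is applied. A point of $F$ fixed by $U$ carries a loop. By independence, $F$ is, up to a null set, a countable disjoint union of sets $F_j$ with $U(F_j)\cap F_j=\varnothing$. Hence
\[
\tau(z^*w)=\sum_j\tau(z^*1_{F_j}U1_{F_j}a)=0.
\]

Otherwise, look at the first letter in $M\ominus N$. We can write $w=Uyw'$, where $U\in\cN_P(A)$, $y\in M\ominus N$, and $w'$ is either $1$ or a reduced word beginning with a power of $u$. Lemmas~\ref{lem:facts}(ii) and~\ref{lem:diffuse} give $\rho_{A,A}(y)=0$. The element $z'=U^*z$ satisfies $az'=z'(UaU^*)$ for $a\in A$. Apply Lemma~\ref{lem:orthogonal}, with $Q=A$ if $w'=1$, and with $Q=M$ and \eqref{eq:decay} otherwise. We obtain $\tau(z^*w)=\tau(z'^*yw')=0$.

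\medskip\noindent\emph{Step 2: a general masa $C$.}
Let $q\in C$ be the supremum of the ranges of all links from $A$ to $C$ in $M$. For $x\in M$, the element $(1-q)x$ is orthogonal to these links. By Lemma~\ref{lem:diffuse} and \eqref{eq:decay}, $\rho_{C,M}((1-q)w)=0$ for every reduced word $w$. Lemma~\ref{lem:orthogonal} now shows that
\[
(1-q)z\in M\qquad\text{for all }z\in(C'\cap P)\cup\cN_P(C).
\]
Taking $q=0$ proves (ii).

For (i), let $z\in C'\cap P$. We have just seen that $(1-q)z\in C'\cap M=C$. If $v$ is a link from $A$ to $C$, then $v^*zv$ commutes with $A$, so it lies in $A$ by Step~1. Thus $vv^*z=v(v^*zv)v^*\in C$. It follows that $qz\in C$, and hence $z\in C$.
\end{proof}

\section{Blocks from countable supports}\label{sec:blocks}

\subsection{Systems of blocks}

\begin{defin}\label{def:blocks}
Let $\mathcal S$ be a nonempty family of sets closed under countable unions. A \emph{system of blocks} in $M$ is a family $(M(S))_{S\in\mathcal S}$ of separable subalgebras, increasing in $S$, such that $M=\bigcup_SM(S)$ and
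\[
M\Bigl(\bigcup_nS_n\Bigr)=W^*\Bigl(\bigcup_nM(S_n)\Bigr)
\]
for every increasing sequence $(S_n)$ in $\mathcal S$.
\end{defin}

Every countable subset of $M$ then lies in one block. The next lemma closes a block under the partitions that compute a conditional expectation.

\begin{lem}\label{lem:closure}
Given a system of blocks in $M$ and a masa $B$ of $M$, there is $S\in\mathcal S$ such that $B\cap M(S)$ is a masa of $M(S)$.
\end{lem}

\begin{proof}
Start from any $S_0\in\mathcal S$. Given $S_n$, choose a countable $L^2$-dense set $D_n\subset M(S_n)$. For each $x\in D_n$, Lemma~\ref{lem:facts}(i) provides partitions $\cP_{x,k}$ in $B$ with
\[
\lim_{k\to\infty}\sum_{p\in\cP_{x,k}}pxp=E_B(x).
\]
Choose $S_{n+1}\supset S_n$ whose block contains all these partitions. Put $S=\bigcup_nS_n$ and $D=\bigcup_nD_n$. Then $D$ is $L^2$-dense in $M(S)$.

Suppose that $y\in M(S)$ commutes with $B\cap M(S)$. For $x\in D$, we have $y=\sum_{p\in\cP_{x,k}}pyp$ for all $k$. Hence $\|y-E_B(x)\|_2\leq\|y-x\|_2$. By density, $y\in L^2(B)$, and so $y\in B$.
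\end{proof}

\subsection{Towers and their closed sets}

We identify $\cont$ with its initial ordinal.

\begin{defin}\label{def:tower}
A \emph{tower} over a separable type $\mathrm{II}_1$ factor $M_0$ is an increasing family $(M_\alpha)_{\alpha\leq\cont}$, together with a set $\Lambda\subset\cont$, such that:
\begin{enumerate}
\item[(i)] at a limit ordinal, $M_\alpha$ is the tracial inductive limit of the earlier algebras;
\item[(ii)] $M_{\xi+1}=M_\xi$ for $\xi\notin\Lambda$;
\item[(iii)] for $\xi\in\Lambda$, there is an admissible pair $(A_\xi,\sigma_\xi)$ in $M_\xi$ with $M_{\xi+1}=M_\xi*_{A_\xi}(A_\xi\rtimes_{\sigma_\xi}\ZZ)$.
\end{enumerate}
We denote the adjoined unitary by $u_\xi$ and put $M=M_\cont$. The tower is \emph{singular} if $A_\xi$ is singular in $M_\xi$ for every $\xi\in\Lambda$.
\end{defin}

\begin{lem}\label{lem:tower}
In a tower, every separable masa of $M_\alpha$ is a masa of $M_\beta$ for $\beta\geq\alpha$. Each $M_\beta$ is a type $\mathrm{II}_1$ factor with $\dens L^2(M_\beta)\leq\cont$, and it has at most $\cont$ separable masas.
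\end{lem}

\begin{proof}
The first assertion follows by induction from Proposition~\ref{prop:step}(i) and Lemma~\ref{lem:facts}(iii). The center of $M_\beta$ is therefore contained in any masa of $M_0$, so it is trivial. The algebra $M_\beta$ has at most $\cont$ generators, which bounds its density by $\cont$. It then has at most $\cont^{\aleph_0}=\cont$ countably generated subalgebras.
\end{proof}

The assertions about $M_\beta$ use only the part of the tower up to $\beta$, so they are available during a recursive construction.

For $S\subset\Lambda$, put
\[
M(S)=W^*\bigl(M_0\cup\{u_\xi:\xi\in S\}\bigr).
\]
Thus $M_\alpha=M(\Lambda\cap\alpha)$. An element of $M_\alpha$ is an $L^2$-limit of a sequence of polynomials in the generators. It therefore lies in $M(S)$ for some countable $S\subset\Lambda\cap\alpha$. Since $A_\xi$ is separable, we can fix a countable set $\supp(\xi)\subset\Lambda\cap\xi$ with $A_\xi\subset M(\supp(\xi))$.

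We call $S\subset\Lambda$ \emph{closed} if $\supp(\xi)\subset S$ for every $\xi\in S$. Unions of closed sets are closed. Adjoining supports countably many times shows that every countable set lies in a countable closed set. Hence the algebras $M(S)$, with $S$ countable and closed, form a system of blocks in $M$.

\section{Rearrangement of blocks}\label{sec:rearrange}

In this section the tower is singular. We show that a stage can be postponed until after any closed set of stages that does not contain it.

\begin{lem}\label{lem:postpone}
Let $S\subset\Lambda$ be closed, and let $\xi\in\Lambda\setminus S$ satisfy $\supp(\xi)\subset S$. Then $u_\xi$ is free from $M(S)$ over $A_\xi$, and $A_\xi$ is a singular masa of $M(S)$.
\end{lem}

\begin{proof}
We prove both assertions for $M(S\cap\alpha)$ by induction on $\alpha\geq\xi$. For $\alpha=\xi$ they follow from $A_\xi\subset M(S\cap\xi)\subset M_\xi$. At limits, freeness passes to the generated algebra by approximating the letters, and singularity passes by Corollary~\ref{cor:limit}.

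It remains to add one stage $\eta\in S$ with $\eta>\xi$. Put
\[
N=M(S\cap\eta),\qquad N^+=W^*(N,u_\eta).
\]
Since $S$ is closed, $A_\eta\subset N$. Both $N$ and $u_\xi$ lie in $M_\eta$, and $u_\eta$ is free from $M_\eta$ over $A_\eta$.

\medskip\noindent\emph{Freeness.}
Consider a reduced word $w=x_0u_\xi^{k_1}x_1\cdots u_\xi^{k_n}x_n$ over $N^+$. We may assume that each $x_i$ is either a reduced word in $u_\eta$ over $N$, or an element of $N$. In the second case we may assume that $E_{A_\xi}(x_i)=0$ if $0<i<n$. If $u_\eta$ does not occur, then $\tau(w)=0$ by the induction hypothesis.

Otherwise, regard $w$ as a word in $u_\eta$ with letters in $M_\eta$. A letter between two consecutive powers of $u_\eta$ is of one of two kinds. It may be an interior letter of some $x_i$, and then it lies in $N\ominus A_\eta$. Or it is a reduced word in $u_\xi$ over $N$. By the induction hypothesis it is then orthogonal to $N$, and hence to $A_\eta$. So $w$ is a reduced word in $u_\eta$ over $M_\eta$, and $\tau(w)=0$.

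\medskip\noindent\emph{Singularity.}
By Lemma~\ref{lem:tower}, $A_\xi$ is a masa of $M_\eta$. Suppose that $v\in M_\eta$ is a nonzero link from $A_\xi$ to $A_\eta$. Choose nonzero orthogonal projections $p,p'\leq v^*v$ in $A_\xi$. Since $\sigma_\xi$ is ergodic, $p'u_\xi^kp\neq0$ for some $k$. Then $vp'u_\xi^kpv^*\in M_\eta$ is a nonzero link from $A_\eta$ to itself whose source and range are orthogonal. This contradicts Lemma~\ref{lem:facts}(ii), because $A_\eta$ is singular in $M_\eta$.

So $N$ contains no nonzero link between $A_\eta$ and $A_\xi$. The masa $A_\eta$ is singular in $N$, so $(A_\eta,\sigma_\eta)$ is admissible in $N$. By Proposition~\ref{prop:step}, $A_\xi$ is a masa of $N^+$ and its normalizer there lies in $N$. The induction hypothesis now shows that it is singular in $N^+$.
\end{proof}

\begin{prop}\label{prop:separable}
In a singular tower, every masa of $M$ is contained in $M(S)$ for some countable closed set $S$.
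\end{prop}

\begin{proof}
Let $B$ be a masa of $M$. By Lemma~\ref{lem:closure}, there is a countable closed $S$ such that $C=B\cap M(S)$ is a masa of $M(S)$. In particular, $C$ is separable.

The sets $T_\alpha=S\cup(\Lambda\cap\alpha)$ are closed, with $T_0=S$ and $T_\cont=\Lambda$. We show by induction that $C$ is a masa of $M(T_\alpha)$. Limits are covered by Lemma~\ref{lem:facts}(iii). If $T_{\xi+1}\neq T_\xi$, then $\xi\in\Lambda\setminus T_\xi$ and $\supp(\xi)\subset T_\xi$. By Lemma~\ref{lem:postpone}, $u_\xi$ is free from $M(T_\xi)$ over the singular masa $A_\xi$. So Proposition~\ref{prop:step}(i) applies to $M(T_{\xi+1})=W^*(M(T_\xi),u_\xi)$.

Thus $C$ is a masa of $M$ contained in $B$, and $B=C$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Conjugacy from ergodic normalizers}

\begin{lem}\label{lem:conjugate}
Let $M$ be a type $\mathrm{II}_1$ factor in which every masa is normalized by a unitary acting ergodically on it. Then every masa of $M$ is semiregular, and any two masas are unitarily conjugate.
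\end{lem}

\begin{proof}
The center of $\cN_M(A)''$ lies in $A$ and is fixed by the ergodic action, so it is trivial.

Let $A$ and $B$ be masas. Take a maximal family of nonzero links from $B$ to $A$ with orthogonal sources and orthogonal ranges, and let $v$ be its sum. Suppose that $v$ is not unitary. Since $M$ is finite, we can choose nonzero projections $q\leq1-v^*v$ in $B$ and $p\leq1-vv^*$ in $A$, both of trace at most $1/2$. Choose a unitary $w$ with $q':=wqw^*\leq1-p$, and a masa $C$ containing $Ap$ and $wBqw^*$. By maximality of $A$ and $B$,
\[
Cp=Ap,\qquad Cq'=wBqw^*.
\]
Let $u\in\cN_M(C)$ act ergodically. Then $pu^kq'\neq0$ for some $k$. The element $pu^kwq$ is a nonzero link from $B$ to $A$, with source below $q$ and range below $p$. This contradicts the maximality of the family. Hence $v$ is unitary and $vBv^*=A$.
\end{proof}

\subsection{The two towers}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
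Fix a surjection $\pi:\cont\to\cont\times\cont$ such that $\pi(\xi)=(\alpha,\beta)$ implies $\alpha\leq\xi$. To obtain one, partition $\cont$ into sets $I_\alpha$ of cardinality $\cont$. Map $I_\alpha\setminus\alpha$ onto $\{\alpha\}\times\cont$, and send the remaining ordinals to $(0,0)$.

We build a tower recursively. When $M_\alpha$ has been constructed, list its separable masas as $(A_{\alpha,\beta})_{\beta<\cont}$, with repetitions allowed. At stage $\xi$, put $A_\xi=A_{\pi(\xi)}$. By Lemma~\ref{lem:tower}, such a list exists and $A_\xi$ is a separable masa of $M_\xi$.

\medskip\noindent\emph{Part {\rm(i)}.}
Put $\xi$ in $\Lambda$ exactly when $A_\xi$ is singular in $M_\xi$, and then take any ergodic $\sigma_\xi$. This gives a singular tower. By Lemma~\ref{lem:tower}, $M$ is a type $\mathrm{II}_1$ factor of density at most $\cont$, and the masas of $M_0$ are masas of $M$.

Let $B$ be a masa of $M$. By Proposition~\ref{prop:separable}, $B\subset M(S)$ for a countable $S$, so $B$ is separable. Since $\cont$ has uncountable cofinality, $B\subset M_\alpha$ for some $\alpha<\cont$. Hence $B=A_\xi$ for some $\xi$. If $\xi\notin\Lambda$, then $B$ already has a normalizer outside $B$ in $M_\xi$. If $\xi\in\Lambda$, then $u_\xi$ is such a normalizer. So $B$ is not singular.

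\medskip\noindent\emph{Part {\rm(ii)}.}
Assume that $\cont=\aleph_1$. Every $M_\xi$ with $\xi<\cont$ is then separable. By Lemma~\ref{lem:generic}, we can take $\Lambda=\cont$ and choose $\sigma_\xi$ so that $(A_\xi,\sigma_\xi)$ is admissible at every stage. Lemma~\ref{lem:tower} applies as before.

The algebras $(M_\alpha)_{\alpha<\omega_1}$ form a system of blocks in $M$. Let $B$ be a masa of $M$. By Lemma~\ref{lem:closure}, $B\cap M_\alpha$ is a masa of $M_\alpha$ for some $\alpha<\omega_1$. By Lemma~\ref{lem:tower}, it is a masa of $M$, so it equals $B$. Thus $B$ is separable and equals some $A_\xi$. The unitary $u_\xi$ acts ergodically on $B$, so $B$ is not singular. Lemma~\ref{lem:conjugate} gives the remaining assertions.
\end{proof}

\section{Proof of Theorem~\ref{thm:directed}}\label{sec:directed}

Let $D_\infty=\langle a,b\mid a^2=b^2=1\rangle$ and let $H=(\ZZ/2\ZZ)\wr D_\infty$. This is a countable amenable group containing $D_\infty$, and its nontrivial conjugacy classes are infinite.

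Take a copy $H_e$ of $H$ for each two-element subset $e\subset\kappa$. For $\alpha<\kappa$, define $g_\alpha\in\prod_eH_e$ as follows. Its $e$-coordinate is $a$ if $\alpha=\min e$, is $b$ if $\alpha=\max e$, and is $1$ otherwise. Let $G$ be generated by $K=\bigoplus_eH_e$ and all the $g_\alpha$.

The subgroup $K$ is normal and $G/K$ is abelian, so $G$ is amenable. A nontrivial element of $G$ has a nontrivial coordinate, so its conjugacy class is infinite. Hence $M=L(G)$ is an injective type $\mathrm{II}_1$ factor with $\dens L^2(M)=|G|=\kappa$. For $S\subset\kappa$, let $G(S)$ be generated by the $g_\alpha$ with $\alpha\in S$ and the $H_e$ with $e\subset S$.

\begin{proof}[Proof of Theorem~\ref{thm:directed}]
Suppose that a directed family of finite-dimensional subalgebras generates $M$. For each $\alpha$, choose a contraction $v_\alpha$ in a member of the family with $\|v_\alpha-g_\alpha\|_2<1/8$. The Fourier support of $v_\alpha$ is countable, so it lies in $G(S_\alpha)$ for some countable $S_\alpha$. Since $\kappa\geq\aleph_2$, there is $\beta\geq\omega_1$ outside $\bigcup_{\alpha<\omega_1}S_\alpha$. Choose $\alpha<\omega_1$ outside $S_\beta$, and put $e=\{\alpha,\beta\}$.

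We have $G=H_e\times G_e$, where $G_e$ consists of the elements with trivial $e$-coordinate. The $e$-coordinates of $G(S_\alpha)$ lie in $\{1,a\}$, and those of $G(S_\beta)$ lie in $\{1,b\}$. So the unital $*$-algebra $F$ generated by $v_\alpha$ and $v_\beta$ is contained in the algebraic tensor product $\CC[D_\infty]\odot L(G_e)$. By directedness, $F$ is finite-dimensional.

For $\theta\in\mathbb R$, define a representation of $D_\infty$ by
\[
\pi_\theta(a)=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
\pi_\theta(b)=\begin{pmatrix}0&e^{-i\theta}\\e^{i\theta}&0\end{pmatrix}.
\]
Let $\operatorname{tr}$ be the normalized trace on $M_2(\CC)$. For $x=\sum_hh\otimes x_h\in F$, put
\[
f_x(\theta)=(\operatorname{tr}\otimes\tau)\bigl((\pi_\theta\otimes\mathrm{id})(x)\bigr)
=\sum_{n\in\ZZ}\tau\bigl(x_{(ab)^n}\bigr)\cos n\theta.
\]
If $q\in F$ is a projection, then $q_\theta=(\pi_\theta\otimes\mathrm{id})(q)$ is a norm-differentiable path of projections. The identities $\dot q_\theta=\dot q_\theta q_\theta+q_\theta\dot q_\theta$ and $q_\theta\dot q_\theta q_\theta=0$ show that $f_q$ is constant. Since $F$ is spanned by its projections, $f_x$ is constant for all $x\in F$. With $y=(ab)^2\otimes1$, the coefficient of $\cos2\theta$ gives
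\begin{equation}\label{eq:vanish}
\langle x,y+y^{-1}\rangle=0,\qquad x\in F.
\end{equation}

At each coordinate other than $e$, one of $g_\alpha,g_\beta$ is trivial and the other has square $1$. Hence $(g_\alpha g_\beta)^2=y$. The element $x=(v_\alpha v_\beta)^2\in F$ therefore satisfies $\|x-y\|_2<1/2$, and
\[
|\langle x,y+y^{-1}\rangle-1|\leq\sqrt2\,\|x-y\|_2<1.
\]
This contradicts \eqref{eq:vanish}.
\end{proof}

\end{document}
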